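\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\tF}{\tilde F}
\newcommand{\tS}{\tilde S}
\newcommand{\tQ}{\tilde Q}
\newcommand{\tf}{\tilde f}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Flexible Recommendations with Costly Verification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform commits to a recommendation policy, and consumers can check a recommended product at a private cost. For policies with one recommendation message, Gao and Ma (2026) show that the effect of cheaper verification on false recommendations is governed by the slope of an elasticity of the cost distribution. They ask whether this survives with richer messages. We give the answer for every number of messages when costs have full support. Proportional cost reductions are guaranteed not to raise false recommendations if and only if there is one message and the elasticity is nondecreasing. With three or more messages, \emph{every} strict first-order reduction in costs raises false recommendations in some market. Whatever the upper tail of costs, a reduction can also leave the platform and every consumer strictly worse off. Finally, we disprove Gao and Ma's conjecture on the form of optimal flexible policies.
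\end{abstract}

\section{Introduction}\label{sec:intro}

Intermediaries often endorse products in grades. A retailer awards several badges, and a rating agency has several investment-grade ratings. Consumers check some grades more often than others, and the intermediary fills each grade with this in mind. Does a technology that makes checking cheaper lead it to endorse fewer bad products?

\citet{GM} answer this question for a platform with a single recommendation message. Let $F$ be the distribution of verification costs and $\psi(x)=xf(x)/(1-F(x))$ its defection elasticity. Their main result signs the response of a regular interior optimum to a marginal change in costs. In the leading case, a proportional cost reduction raises false recommendations exactly when $\psi$ is decreasing at the marginal verifier. Thin-tailed distributions such as the exponential are thus immune. They leave open whether these conclusions extend to more messages, and conjecture what the optimal policy would then look like.

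We show that the immunity disappears as soon as a second message is available. Say that a cost reduction \emph{backfires} if it strictly raises false recommendations, whichever optimal policies are selected. For costs with full support we prove the following.
\begin{itemize}
\item With one message, a reduction backfires in no market if and only if it is a reduction in the hazard rate order (Proposition~\ref{prop:one}). This covers large changes, corners and regime switches.
\item With two messages, every proportional family contains a reduction that backfires in some market (Proposition~\ref{prop:two}).
\item With three or more messages, or with unrestricted messages, every reduction of any size and shape backfires in some market (Proposition~\ref{prop:main}). This is our main result.
\item With three or more messages and a mild condition near zero cost, every proportional family contains a reduction that, in some market, strictly hurts each consumer as well as the platform (Proposition~\ref{prop:welfare}).
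\end{itemize}

The main force is that good products do two jobs. Their \emph{number} dilutes the downside of a message, which deters verification. Their \emph{value} keeps the message worth following. With several messages, the platform can assign the two jobs separately. When verification is expensive, it may dilute one message so heavily that much of the value in it is unused. Cheaper verification can make that dilution unprofitable. The value released then supports a new message made up almost entirely of very bad products, which nearly everyone pays to check.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:optimal} studies optimal policies and their response to verification costs, and Section~\ref{sec:welfare} turns to welfare. Section~\ref{sec:discussion} disproves the conjecture and describes the limits of our results. Longer proofs are in the appendices.

\paragraph{Related literature}
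The model, the question and the conjecture are those of \citet{GM}, within the framework of \citet{KG}. The sufficiency half of our one-message result is a standard log-supermodularity argument \citep{MS}. A nondecreasing $\psi$ is the increasing generalized failure rate property \citep{Lariviere}.

Several papers let a receiver learn after being persuaded. \citet{Yang} finds that three messages suffice for a receiver who can verify at a given cost. \citet{MM} show that cheaper flexible learning can hurt the receiver. Closest to our welfare result, \citet{LS} show that cheaper verification can hurt the sender and receivers of every decision threshold, averaging over inspection costs. Their state is binary, inspection costs are uniform, and the effect relies on a cost of providing public information. Here information is free to provide, the cost distribution is general, and the comparison holds consumer by consumer.

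\citet{CS} ask which changes in a sender's payoff yield more informative signals under every prior, and obtain an impossibility result when payoffs depend on more than the posterior mean. We borrow their prior-free form of question, but study one scalar outcome under the particular payoff changes that verification generates. We certify optimality with prices, as in \citet{Kolotilin} and \citet{DM}. The question of which states are pooled together is studied by \citet{RS} and \citet{KCW}.

\section{Model}\label{sec:model}

A platform observes the value $v\sim G$ of a risky product. It earns $1$ if the consumer adopts this product, $0$ if she rejects it, and $\gamma\in[0,1)$ if it offers a safe product instead. As in the welfare analysis of \citet{GM}, the safe product is worth zero to the consumer. A product is \emph{bad} if $v<0$, and $y=-v$ is then its \emph{loss}. A \emph{market} is a pair $(G,\gamma)$.

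\begin{assumption}\label{ass:G}
$G$ is supported on a bounded interval with $0$ in its interior, and has a density that is continuous and positive away from $0$.
\end{assumption}

\paragraph{Verification costs}
The consumer can learn $v$ before deciding by paying a private cost $x$. We compare a cheap technology $F$ with an expensive one $\tF$, and write $S=1-F$. Tildes mark objects that belong to the expensive technology.

\begin{assumption}\label{ass:F}
$F$ and $\tF$ have continuous, positive densities on $(0,\infty)$, and $\tF(x)<F(x)$ for every $x>0$.
\end{assumption}

The move from $\tF$ to $F$ is a \emph{reduction}. It is \emph{proportional} if $\tF(x)=F(x/\theta)$ for some $\theta>1$.

\paragraph{Flexible policies}
The platform commits to a rule that, given $v$, either offers the safe product or recommends the risky one with one of $n$ messages. The model of \citet{GM} is $n=1$, and $n=\infty$ denotes an unrestricted message space.

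The products that receive a message form a \emph{pool}. Let $M$ be its mass, $b$ the mass of its bad products, $A$ their total loss, and $U$ the total value of its good products. With a continuum of messages these are densities. An integral sign denotes aggregation over pools, and statements about pools hold almost everywhere.

If $U<A$, nobody adopts a bad product from the pool, and the platform does at least as well by removing its bad products. We therefore require \emph{obedience}, $U\ge A$, and let indifferent consumers accept. A consumer then verifies when her cost is below the \emph{downside} $a=A/M$, and otherwise accepts. The platform's rent, the mass of false recommendations, and the shortfall of a consumer with cost $x$ from her full-information payoff are
\begin{equation}\label{eq:objects}
\Pi=\int b\,\bigl(S(a)-\gamma\bigr),\qquad B=\int b,\qquad D(x)=\int\min\{xM,A\}.
\end{equation}
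Adding good products to a pool preserves obedience and lowers $a$, so all of them are recommended. Profit then equals the truthful profit plus $\Pi$, and an optimal policy maximizes $\Pi$.

\begin{definition}
A reduction \emph{backfires} in a market if every optimal policy under $F$ has strictly larger $B$ than every optimal policy under $\tF$.
\end{definition}

\section{Optimal Flexible Recommendations}\label{sec:optimal}

\subsection{Properties of optimal policies}

\begin{proposition}[Threshold and sorting]\label{prop:structure}
For every $n$ an optimal policy exists, and every optimal policy recommends exactly the products above some threshold. If $n=\infty$, a pool with a larger mean loss $A/b$ has a weakly larger downside.
\end{proposition}

\begin{proof}
Treat the good and bad qualities as two disjoint compact intervals. A policy is a finite measure on obedient posteriors, with at most $n$ support points, whose barycenter is at most $G$. These measures form a weakly compact set on which $\Pi$ is continuous, so an optimum exists.

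Replacing recommended bad products by an equal mass of milder, unrecommended ones keeps $b$, $M$ and $U$ fixed and lowers $A$. This strictly raises $\Pi$, which gives the threshold.

For the last claim, scale two pools to unit loss and write $z_i=b_i$ and $t_i=1/a_i$. Their good masses are $s_i=t_i-z_i$. Suppose $z_1>z_2$ but $t_1<t_2$. Let the pools exchange the fraction $(t_2-t_1)/(s_2-s_1)\in(0,1)$ of their good products. Both remain obedient and their downsides are interchanged, so the rent rises by $(z_1-z_2)(S(a_2)-S(a_1))>0$. If such pairs had positive measure, we could cut the policy into two identical halves, match their units of loss independently, and improve on those pairs.
\end{proof}

More false recommendations therefore mean a lower standard, as they do with one message.

\subsection{Test economies and prices}

Our constructions use a limiting kind of quality distribution. A \emph{test economy} consists of bad types with losses $y_1<\dots<y_k$ and masses $m_1,\dots,m_k$, a mass $H\ge0$ of \emph{regular goods} of value $u$, and a \emph{reserve} $V>0$. The reserve is value without mass, and stands for a few outstanding products. A pool takes amounts $(b_1,\dots,b_k,h,w)$ of these resources, and has
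\[
b=\sum_i b_i,\qquad M=b+h,\qquad A=\sum_i b_iy_i,\qquad U=uh+w.
\]
The objects in \eqref{eq:objects} are homogeneous of degree one, so we do not normalize total mass.

To return to the model, let $G_j$ spread the masses $m_i$, $H$ and $V/j$, with continuous densities, within distance $1/j$ of the qualities $-y_i$, $u$ and $j$. Add a uniform background of mass $j^{-2}$ on $[-y_k-1,j+1]$. For large $j$, the normalized $G_j$ satisfies Assumption~\ref{ass:G}.

\begin{lemma}[Approximation]\label{lem:approx}
Fix $n$ and a cost distribution. Let $\gamma_j\to\gamma$, and take an optimal policy in each market $(G_j,\gamma_j)$. There are a subsequence and an optimal policy of the test economy at $\gamma$ such that $\int\Phi(b,M,A,U)$ converges to its value under that policy, for every continuous $\Phi$ that is homogeneous of degree one.
\end{lemma}

The proof is in Appendix~\ref{app:approx}. Take $\Phi=b$ and argue by contradiction along subsequences. It follows that a reduction that backfires in a test economy at $\gamma$ also backfires in $(G_j,\gamma')$, for all large $j$ and all $\gamma'$ within $1/j$ of $\gamma$.

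To hold a unit mass of type $y$ at downside $a$, the platform needs a good mass of $y/a-1$. If good mass costs $\lambda$, the net return is
\[
J_\lambda(a,y)=S(a)-\lambda\,(y/a-1).
\]

\begin{lemma}[Prices]\label{lem:prices}
Consider a test economy with $\gamma=0$, and let $r_1,\dots,r_k,\lambda,\beta\ge0$. Suppose that for each $a\in(0,y_k]$ there are $\lambda_a\ge0$ and $\beta_a\in[0,\beta]$ with $\lambda_a+u\beta_a\le\lambda$ and
\begin{equation}\label{eq:dual}
J_{\lambda_a}(a,y_i)-\beta_ay_i\le r_i\qquad\text{for all }i.
\end{equation}
Then $\Pi\le\sum_i r_im_i+\lambda H+\beta V$. A policy that attains this bound recommends all of type $i$ if $r_i>0$, and places type $i$ only at downsides where \eqref{eq:dual} binds. If $\lambda>0$, it places all regular goods in pools that contain bad products.
\end{lemma}

\begin{proof}
A pool with $b>0$ has $h=\sum_i b_i(y_i/a-1)$. By \eqref{eq:dual} and obedience,
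\[
bS(a)\le\sum_i r_ib_i+\lambda_ah+\beta_aA\le\sum_i r_ib_i+\lambda h+\beta w.
\]
The outer inequality is trivial when $b=0$. Now aggregate. Attaining the bound requires equality at each step.
\end{proof}

\subsection{Verification Costs and False Recommendations}

We start with one message. Let $\chi(a)=(\tS(a)-\gamma)/(S(a)-\gamma)$ where $S(a)>\gamma$, and $\chi(a)=\infty$ elsewhere.

\begin{proposition}[One message]\label{prop:one}
Let $n=1$ and fix $\gamma$.
\begin{enumerate}
\item[(i)] For any $G$, optimal downsides $a$ and $\tilde a$ satisfy $\chi(\tilde a)\ge\chi(a)$.
\item[(ii)] If $\chi$ is nondecreasing, the smallest and largest optimal values of $B$ are weakly lower under $F$ than under $\tF$, for every $G$. Otherwise the reduction backfires for some $G$.
\end{enumerate}
Moreover, $\chi$ is nondecreasing for every $\gamma$ if and only if $\tf/\tS\le f/S$.
\end{proposition}

\begin{proof}
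Write $R=S-\gamma$. Optimal rents are positive, since thresholds just below zero earn positive rent. Optimality gives $BR(a)\ge\tilde BR(\tilde a)$ and $\tilde B\tilde R(\tilde a)\ge B\tilde R(a)$, which yields (i). Suppose $\chi$ is nondecreasing and $B>\tilde B$. Then $a>\tilde a$, so $\chi(a)=\chi(\tilde a)$ and both inequalities bind. Each policy is therefore optimal under both technologies, which orders the extreme optima.

If $\chi$ is not nondecreasing, there is $y_1$ with $0<\tilde R(y_1)/\tf(y_1)<R(y_1)/f(y_1)$. Choose $y_2-y_1$ strictly between these two ratios. Take $m_1=1$, $m_2$ small, $H=0$, and a reserve exceeding the total loss. A positive rent increases with $b_1$, so $b_1=1$ is optimal. The derivative of the rent in $b_2$ is then close to $R(y_1)-f(y_1)(y_2-y_1)>0$ under $F$, and is negative under $\tF$. All of type 2 is recommended under $F$ and none under $\tF$. Lemma~\ref{lem:approx} completes (ii).

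Finally, $\chi$ is nondecreasing if and only if $\tf/\tilde R\le f/R$ where $R>0$. This inequality at $\gamma=0$ implies it at every $\gamma$, because $\tS/\tilde R\le S/R$.
\end{proof}

For a proportional reduction with $\gamma=0$, the sign of $\chi'(a)$ is that of $\psi(a)-\psi(a/\theta)$. Part (i) is thus a finite version of the criterion of \citet{GM}. With more messages, no such criterion is available.

\begin{proposition}[Every reduction can backfire]\label{prop:main}
Let $3\le n\le\infty$, and let $F$ and $\tF$ be any pair satisfying Assumption~\ref{ass:F}. There are $G$ satisfying Assumption~\ref{ass:G} and $\bar\gamma>0$ such that the reduction backfires in $(G,\gamma)$ for every $\gamma\le\bar\gamma$.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The proof builds a test economy whose mean quality is zero. All products can then be recommended only if no pool has value to spare. Under $F$, the best use of the regular goods leaves none to spare, and everything is recommended. Under $\tF$, the platform prefers to concentrate regular goods in one pool, and drops some of the worst products to do so.

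\begin{proposition}[Two messages]\label{prop:two}
Let $n=2$, and let $F$ have a positive, continuously differentiable density on $(0,\infty)$. Some proportional reduction to $F$ backfires in some market.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:two}.
\end{proof}

The hazard rate condition holds for every $\theta>1$ exactly when $\psi$ is nondecreasing. The three propositions therefore give a complete classification.

\begin{corollary}[Proportional transparency]\label{cor:class}
Let $F_c(x)=F(x/c)$, where $F$ has a positive, continuously differentiable density on $(0,\infty)$, and let $1\le n\le\infty$. No reduction in $c$ backfires in any market if and only if $n=1$ and $\psi$ is nondecreasing.
\end{corollary}

\begin{example}[Exponential costs]\label{ex:exp}
Let costs be exponential, with the mean falling from $2$ to $1$, and let $n\ge2$. Take a mild type $y_1=1/40$ and a severe type $y_2=20$, each with total loss $1$. Let $u=1000$, $H=1/1000$, $V=1$ and $\gamma=0$. Appendix~\ref{app:example} verifies the following optimal policies.
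\begin{center}
\begin{tabular}{lcc}
\hline
& mean cost $2$ & mean cost $1$\\
\hline
regular goods are pooled with & severe type & mild type\\
reserve is pooled with & mild type & severe type\\
share of mild type recommended & $100\%$ & $100\%$\\
share of severe type recommended & $0.25\%$ & $100\%$\\
average consumer shortfall & $0.995$ & $1.038$\\
\hline
\end{tabular}
\end{center}
Halving every consumer's cost raises false recommendations and lowers consumer welfare, although $\psi$ is strictly increasing.
\end{example}

\section{Transparency and Consumer Welfare}\label{sec:welfare}

In Example~\ref{ex:exp}, consumers with very low costs still gain from the reduction. The next result shows that even they may lose. We follow each consumer from cost $\theta x$ to cost $x$.

\begin{proposition}[Everyone can lose]\label{prop:welfare}
Let $3\le n\le\infty$. Let $F$ have a positive, continuously differentiable density on $(0,\infty)$, with $xf(x)$ strictly increasing near zero. There are proportional reductions, with $\theta$ arbitrarily close to $1$, for each of which some market has the following properties. The reduction backfires, the platform's profit strictly falls, and
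\[
D(x)>\tilde D(\theta x)\qquad\text{for every }x>0,
\]
whichever optimal policies are selected.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:welfare}.
\end{proof}

The hypothesis holds for the exponential, gamma, Weibull, lognormal and log-logistic families and their finite mixtures. It places no restriction on the upper tail.

The proof uses regular goods with a small mass and a large value. A small change in costs is enough to move them between pools. The direct saving to consumers is of the order of that change, but the value released is not, and it brings a whole class of severe products into the market.

\section{Discussion and Conclusion}\label{sec:discussion}

\paragraph{The assortative conjecture}
\citet[Section 6]{GM} conjecture that optimal messages can be ranked so that deeper losses, in shrinking amounts, are pooled with milder gains, in growing amounts. Proposition~\ref{prop:structure} gives one sense in which messages are ranked by their losses. The conjectured pairing, however, fails for every cost distribution with a continuous, positive density.

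\begin{proposition}[Failure of the conjectured pairing]\label{prop:conj}
Let $2\le n\le\infty$, and let $F$ have a continuous, positive density on $(0,\infty)$. In some market, every optimal policy uses two sets of messages, each with positive probability, with the following property. Every pool in the second set has a larger mean loss $A/b$, a larger mean gain $U/(M-b)$, and a larger bad share $b/M$ than every pool in the first.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\paragraph{Scope}
Our constructions need very bad products to earn a positive rent, so they use unbounded costs and a small $\gamma$. Neither can simply be dropped.

\begin{remark}[A safe reduction]\label{rem:safe}
Suppose $S(a_\gamma)=\gamma$ and $\tF=\rho F$ on $[0,a_\gamma]$, with $\rho<1$. Then
\[
\tS-\gamma\le\rho\,(S-\gamma)^++(1-\rho)(1-\gamma),
\]
with equality on $[0,a_\gamma]$. Bad products can be removed from any pool with negative rent. Hence an $F$-optimal policy uses only downsides in $[0,a_\gamma]$, and its rent $\Pi$ bounds $\int b(S-\gamma)^+$ for every policy. Optimal policies therefore satisfy
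\[
\rho\Pi+(1-\rho)(1-\gamma)B\le\tilde\Pi\le\rho\Pi+(1-\rho)(1-\gamma)\tilde B,
\]
so $B\le\tilde B$ for every $G$ and $n$. Thus $\bar\gamma$ in Proposition~\ref{prop:main} must depend on the reduction. Outside Assumption~\ref{ass:F}, the same argument shows that reducing $c$ never backfires when costs are uniform on $[0,c]$.
\end{remark}

\paragraph{Conclusion}
With one recommendation message, the cost distribution alone can certify that transparency disciplines the platform. With three or more and full-support costs it never can, so a regulator also needs information about the market. Our results establish that adverse markets exist. The quality distributions we construct are very dispersed, and we do not claim that they are typical. We have not classified non-proportional reductions when $n=2$, or cost distributions whose support is bounded above or away from zero, such as the Pareto family. It also remains to find useful restrictions on $G$ that restore monotonicity.

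\appendix

\section{Proof of Lemma~\ref{lem:approx}}\label{app:approx}

Label each product in $G_j$ by the component it comes from. A pool then defines a vector $(b_1,\dots,b_k,h,w)$, where $w$ is $j$ times the mass taken from the component near $j$. The true $(b,M,A,U)$ and the one computed from this vector differ by $O(1/j)$ in aggregate absolute value, uniformly over policies. Both lie in the closed cone where $0\le b\le M$, $0\le A\le(y_k+1)b$ and $U\ge0$.

By homogeneity and uniform continuity on the unit ball of this cone, for each $\varepsilon>0$ there is $K_\varepsilon$ with
\[
|\Phi(p)-\Phi(p')|\le\varepsilon(|p|+|p'|)+K_\varepsilon|p-p'|.
\]
The two versions of $\int\Phi$ therefore differ by $o(1)$.

Normalize the vectors $(b_1,\dots,b_k,h,w)$ to the simplex and weight them by their coordinate sums. The given policies become bounded measures on the simplex with at most $n$ support points. A subsequence converges weakly. The limit has at most $n$ support points and respects the resource constraints. It is obedient, as the choice $\Phi=(A-U)^+$ shows.

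For optimality, take any policy of the test economy. Copy it in $G_j$ by giving each component the same message probabilities and leaving out the background. Then $\int(A-U)^+\to0$. Restore obedience by removing the fraction $(1-U/A)^+$ of each pool's bad products. The loss removed is $o(1)$, and so is the mass, because all these losses exceed $y_1/2$. The rents of the copies thus converge to the rent of the chosen policy, and the limit of the optimal policies earns at least as much. \qed

\section{Proofs of Propositions~\ref{prop:main} and~\ref{prop:conj}}\label{app:main}

From now on $\gamma=0$, and Lemma~\ref{lem:approx} transfers the conclusions to markets. We use two elementary facts. First, for $y$ in a compact subset of $(0,\infty)$ and all small $\delta>0$,
\begin{equation}\label{eq:small}
J_\delta(a,y)<S(y)\qquad\text{for all }a>y.
\end{equation}
This holds because $(S(y)-S(a))/(1-y/a)$ extends continuously and positively to $a=y$ and $a=\infty$. Second, for each $\delta>0$ there are arbitrarily large $y$ with
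\begin{equation}\label{eq:record}
S(a)\le S(y)+\delta\ln(y/a)\qquad\text{for all }a\le y.
\end{equation}
Indeed, take the first point at which $S(a)+\delta\ln a$ reaches a given high level. For such $y$ we have $J_\delta(a,y)<S(y)$ whenever $a<y$.

Write $s=1/u$. A \emph{core} is a test economy with its reserve omitted, and an \emph{allocation} of it is a policy with obedience ignored. An allocation is \emph{lean} if $h\le sA$ in every pool, so that the value of the regular goods never exceeds the loss.

\begin{lemma}[Adding a severe type]\label{lem:severe}
Suppose a core with $k$ bad types satisfies the following.
\begin{enumerate}
\item[(i)] For some $\lambda>0$ there are maximizers $a_i$ of $J_\lambda(\cdot,y_i)$ on $(0,y_k]$ with $0\le1/a_i-1/y_i\le s$ and $\sum_i m_i(y_i/a_i-1)=H$.
\item[(ii)] Under $\tF$, some allocation with two pools earns strictly more than the supremum over lean allocations.
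\end{enumerate}
Then there is a test economy in which the reduction backfires for all $n\ge k+1$.
\end{lemma}

\begin{proof}
Let $L=\sum_i m_iy_i$, so that $uH\le L$. Choose $\delta<\lambda$ satisfying \eqref{eq:small} for $y_1,\dots,y_k$, and a large $y_*$ satisfying \eqref{eq:record}. Add the type $y_*$ with mass $m_*=L/y_*$, and the reserve $V=2L-uH\ge L$. Total value now equals total loss.

\emph{Under $F$.} Put each type $i$ in its own pool at downside $a_i$, and put $y_*$ in a pool without regular goods. The reserve exactly suffices to bring every pool to $U=A$. Apply Lemma~\ref{lem:prices} with $\beta=0$, $r_i=J_\lambda(a_i,y_i)\ge S(y_i)$ and $r_*=S(y_*)$. Take $\lambda_a=\lambda$ for $a\le y_k$ and $\lambda_a=\delta$ above. Inequality \eqref{eq:dual} follows from (i), \eqref{eq:small} and \eqref{eq:record}, and our policy attains the bound. Every optimal policy therefore recommends all bad products.

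\emph{Under $\tF$.} A policy that recommends all bad products has $U=A$ in every pool, and hence $h\le sA$. Remove type $y_*$ from each pool, and remove regular goods so as to keep $h/A$ fixed. Since $y_*$ is the largest loss, $b/A$ weakly rises, so the downside weakly falls. The result is a lean allocation of the core, and the rent has fallen by at most $m_*$.

For large $y_*$, the mass $m_*$ is smaller than the gap in (ii). The allocation in (ii) can be made obedient because $V\ge L$, and it then earns strictly more. Hence no optimal policy recommends all bad products.
\end{proof}

\paragraph{A change of variables}
Let $Q(t)=S(1/t)$ with $Q(0)=0$, and write $z_i=1/y_i$. A pool of type $i$ with unit loss and downside $1/t$ uses a good mass $t-z_i$ and earns $z_iQ(t)$. Also,
\[
J_\lambda(1/t,y_i)=Q(t)-(\lambda/z_i)\,t+\lambda.
\]
Let $C$ be the set of $t>0$ at which the tangent to $Q$ lies weakly above $Q$ on $[0,\infty)$. Let $P(q)=\max_{t\ge0}\{Q(t)-qt\}$ for $q>0$. As $q\downarrow0$, $P(q)\to1$ and the maximizers tend to infinity, so $C$ is unbounded. For $t\in C$,
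\begin{equation}\label{eq:vanish}
tQ'(t)\le2\bigl(Q(t)-Q(t/2)\bigr)\to0\qquad\text{as }t\to\infty.
\end{equation}
The function $P$ is convex and vanishes at infinity, and the maximizers are nonincreasing in $q$. Wherever $P$ is differentiable, the unique maximizer is $-P'(q)$. Since $\tQ>Q$ on $(0,\infty)$, we have $\tilde P(q)>P(q)$ for small $q$.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We find a core with $k\le2$ that satisfies Lemma~\ref{lem:severe}.

\medskip\noindent\emph{Case 1: some $t\in C$ is not in $\tilde C$.} The function $\tQ$ exceeds its tangent at $t$ at some positive point. Pair that point with one close to $t$ on the other side. This gives $0<t_-<t<t_+$ such that the chord of $\tQ$ between $t_-$ and $t_+$ passes strictly above $\tQ(t)$.

Take one type with $0<z_1<t_-$ and total loss $1$, and set $H=s=t-z_1$. Condition (i) holds with $\lambda=z_1Q'(t)$. A lean pool has $1/a\le t$, so lean allocations earn at most $z_1\tQ(t)$. Splitting the loss between the downsides $1/t_-$ and $1/t_+$, with the weights of the chord, uses exactly $H$ and earns more. This is (ii).

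\medskip\noindent\emph{Case 2: $C\subseteq\tilde C$.}

\emph{Step 1: there are arbitrarily large $t\in C$ with $\tQ'(t)\le Q'(t)$.} Suppose not. For small $q$, a maximizer for $P(q)$ lies in $C\subseteq\tilde C$, so it is a maximizer for $\tilde P(q')$ with some $q'>q$. The maximizers for $\tilde P(q)$ are then at least as large. Hence $\tilde P'\le P'$ almost everywhere near zero. Both functions tend to $1$ at zero, so this contradicts $\tilde P>P$.

\emph{Step 2: the core.} The difference $\tilde P-P$ is positive somewhere and vanishes at infinity. There is thus a $q_2$ at which both functions are differentiable and $\tilde P'<P'$. The unique maximizers $t_0$ for $P(q_2)$ and $\tilde t$ for $\tilde P(q_2)$ satisfy $t_0<\tilde t$. Fix $s\in(t_0,\tilde t)$. Take a large $t_1$ from Step 1 and set
\begin{equation}\label{eq:core}
q_1=Q'(t_1),\quad \rho=\frac{\tQ'(t_1)}{q_1}\le1,\quad z_1=t_1-s,\quad \lambda=z_1q_1,\quad z_2=\frac{\lambda}{q_2}.
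\end{equation}
Let $t_2$ maximize $Q(t)-q_2t$ over $t\ge z_2$. As $t_1\to\infty$, \eqref{eq:vanish} gives $z_2\to0$, and hence $t_2\to t_0$. Fix $t_1$ so large that $z_2<z_1$, $t_2<s$ and $z_2+s<\tilde t$.

Give types 1 and 2 total losses $1$ and $\varepsilon$, and let $H=s+\varepsilon(t_2-z_2)$. Condition (i) holds with $a_i=1/t_i$.

\emph{Step 3: lean allocations under $\tF$.} Define
\[
e_i(t)=z_i\bigl[\tilde P(\rho q_i)-\tQ(t)+\rho q_it\bigr]\ge0,\qquad R_i=z_i\bigl[\tilde P(\rho q_i)+\rho\lambda\bigr]>0.
\]
Since $t_1\in\tilde C$, we have $e_1(t_1)=e_1'(t_1)=0$. A pool with losses $\ell_1,\ell_2$ from the two types and downside $1/t$ has $h=\sum_i\ell_i(t-z_i)$. Its rent is
\begin{equation}\label{eq:identity}
\sum_i\ell_i\bigl(R_i-e_i(t)\bigr)+\rho\lambda h.
\end{equation}
If the pool is lean, then $t\in[z_2,t_1]$ and
\begin{equation}\label{eq:lean}
\ell_1(t_1-t)\ge\ell_2(t-s-z_2).
\end{equation}
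It follows that
\[
\ell_1e_1(t)+\ell_2e_2(t)\ge\ell_2\Bigl[e_2(t)+e_1(t)\,\frac{(t-s-z_2)^+}{t_1}\Bigr].
\]
The bracket is positive. Indeed, if $e_2(t)=0$, then $\rho\le1$ gives $t\ge\tilde t>s+z_2$. In addition $\tQ'(t)=\rho q_2\ne\rho q_1$, so $e_1(t)>0$. By continuity, the bracket has a minimum $\eta>0$ on $[z_2,t_1]$, which does not depend on $\varepsilon$. With $\bar\Pi=R_1+\varepsilon R_2+\rho\lambda H$, every lean allocation earns at most $\bar\Pi-\varepsilon\min\{\eta,R_2\}$.

\emph{Step 4: a better allocation.} Put type 2 at a zero $t_2'$ of $e_2$, and put type 1 at $t_1-\varepsilon(t_2'-t_2)$. For small $\varepsilon$ this is feasible and uses exactly $H$. By \eqref{eq:identity} it earns $\bar\Pi-o(\varepsilon)$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conj}]
Take $t\in C$, one type with $0<z_1<t$ and unit loss, and $H=s=t-z_1$. Add $y_*$ and $V$ as in the proof of Lemma~\ref{lem:severe}, whose analysis under $F$ uses only condition (i). Every optimal policy recommends all bad products. It therefore uses all value and has $U=A$ in every pool.

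Inequality \eqref{eq:dual} binds for $y_*$ only at $a=y_*$, so this type is pooled with the reserve alone. The other pools contain type 1 and all regular goods. They have $h\le sA$, and hence $h=sA$. Scaled to unit loss, the two kinds of pool have
\[
(b,M,A,U)=(z_1,t,1,1)\qquad\text{and}\qquad(1/y_*,1/y_*,1,1).
\]
By Lemma~\ref{lem:approx}, given any neighborhoods of these vectors, every optimal policy in $G_j$ gives both positive probability once $j$ is large. Near the first, the mean loss, mean gain and bad share are close to $y_1$, $u$ and $z_1/t<1$. Near the second, the mean loss is close to $y_*$, the mean gain is arbitrarily large, and the bad share is close to $1$.
\end{proof}

\section{Proof of Proposition~\ref{prop:two}}\label{app:two}

Here $\tQ(t)=Q(\theta t)$, so $\tilde C=C/\theta$. If $t\in C$ and $\theta t\notin C$ for some $\theta>1$, Case 1 above applies, and it needs only two messages. Otherwise, since $C$ is closed in $(0,\infty)$, either $C=[t^*,\infty)$ with $t^*>0$, or $C=(0,\infty)$.

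\subsection*{Case A: $C=[t^*,\infty)$}

The concave envelope of $Q$ does not touch $Q$ on $(0,t^*)$, so it is linear there. With $q^*=Q(t^*)/t^*$, we therefore have $Q(\tau)\le q^*\tau$ for all $\tau$, strictly on $(0,t^*)$. Set
\[
q_2=\tfrac32q^*,\qquad s=\tfrac14t^*,\qquad \Gamma(\tau)=Q(\tau)-\tfrac34q^*\tau.
\]
Then $\Gamma(\tau)<q^*\tau/4$ on $(0,t^*)$, with equality at the endpoints. By compactness there is $\eta>0$ such that, for all $\theta\in[1,2]$,
\begin{equation}\label{eq:Gamma}
0\le\max_{0\le t\le s+\eta}\Gamma(\theta t)\le\theta q^*s/4-\eta.
\end{equation}

By Step 1 above, there are arbitrarily large $t_1$ with $Q'(2t_1)\le Q'(t_1)/2$. For such a $t_1$, choose $\theta\in(1,2]$ with $Q'(\theta t_1)=Q'(t_1)/2$. Build the core of Step 2 from \eqref{eq:core}, using the present $q_2$ and $s$. Here $\rho=\theta/2$, and $\lambda$, $z_2$ and $t_2$ tend to zero as $t_1\to\infty$. Add no further type, and set $V=1+\varepsilon-uH>0$.

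Under $F$, the two pools at $t_1$ and $t_2$ attain the bound of Lemma~\ref{lem:prices} with $\lambda_a=\lambda$, $\beta=0$ and $r_i=J_\lambda(1/t_i,y_i)>0$. All bad products are therefore recommended.

Under $\tF$, the rent of a pool is
\[
\ell_1\bigl(R_1-e_1(t)\bigr)+\rho\lambda h+\ell_2z_2\bigl(\Gamma(\theta t)+\rho\lambda\bigr).
\]
Total value equals total loss, so a policy that recommends everything is lean. Consider one of its pools with $\Gamma(\theta t)>\theta q^*s/4-\eta$. By \eqref{eq:Gamma}, $t>s+\eta$ and $\theta t<4/(3q^*)$. Then \eqref{eq:lean} gives $\ell_1z_1\ge\ell_2(\eta-z_2)$, while
\[
e_1(t)/z_1\ge Q(\theta t_1)-q_1t_1-Q\bigl(4/(3q^*)\bigr)
\]
stays bounded away from zero as $t_1\to\infty$. For large $t_1$, such a pool thus has $\ell_2z_2\Gamma(\theta t)\le\ell_1e_1(t)$. Fix $t_1$ so large that this holds and $\lambda<\eta/2$. A policy that recommends everything then earns at most
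\[
R_1+\rho\lambda H+\varepsilon z_2\bigl(\theta q^*s/4-\eta/2\bigr).
\]

Instead, pool regular goods of mass $\varepsilon s$ with type 2 at $t=t^*/\theta$. This takes a loss $\ell_2=\varepsilon s/(t^*/\theta-z_2)$, which lies between $\varepsilon s\theta/t^*$ and $\varepsilon$, so the pool is feasible and obedient. Pool type 1 with the remaining goods and the reserve, whose total value is exactly $1$. This policy earns at least
\[
R_1+\rho\lambda H+\varepsilon z_2\theta q^*s/4-o(\varepsilon),
\]
which is more for small $\varepsilon$. The reduction backfires.

\subsection*{Case B: $C=(0,\infty)$}

Now $Q$ is concave. Hence $x^2f(x)=Q'(1/x)$ is nondecreasing, $\psi\le1$, and $xf(x)\to0$ as $x\to0$ by \eqref{eq:vanish}. Let $\sigma(x)\ge0$ be the elasticity of $x^2f(x)$. The elasticity of $\psi$ is $\sigma-1+\psi$.

If $\sigma(1+\psi)\ge1$ everywhere, the elasticity of $\psi$ is at least $\psi^2/(1+\psi)$, and $\psi$ is unbounded. So there is $y_2$ with
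\begin{equation}\label{eq:sigma}
\sigma(y_2)\bigl(1+\psi(y_2)\bigr)<1.
\end{equation}
We may assume that $x^2f(x)<y_2^2f(y_2)$ for all $x<y_2$. If not, move $y_2$ to the left end of the flat stretch, where $\sigma=0$.

Let $\lambda=y_2f(y_2)$. Since $\sigma(y_2)<1$, the maximum of $xf(x)$ on $(0,y_2]$ exceeds $\lambda$. It is attained at an interior point $a_1$, where $\sigma(a_1)=1$. Set $y_1=a_1^2f(a_1)/\lambda\in(a_1,y_2)$, $m_1=1$ and $H=y_1/a_1-1$. Because $\partial_aJ_\lambda(a,y)=(\lambda y-a^2f(a))/a^2$, the unique maximizers on $(0,y_2]$ for the two types are $a_1$ and $y_2$.

Let $\theta=e^\Delta$ with $\Delta>0$ small. Put $\tilde a_1=a_1e^{\Delta^2}$ and $\tilde\lambda=\tilde a_1^2\tf(\tilde a_1)/y_1$. Then $\tilde a_1$ uniquely maximizes $\tilde J_{\tilde\lambda}(\cdot,y_1)$, and $\sigma(a_1)=1$ gives $\tilde\lambda=\lambda e^{o(\Delta)}$. A maximizer for type 2 has the form $\tilde a_2=\theta x$, where
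\[
x^2f(x)=\tilde\lambda y_2/\theta=y_2^2f(y_2)\,e^{-\Delta+o(\Delta)}.
\]
A monotone function takes only countably many values more than once, so we can choose arbitrarily small $\Delta$ for which the solution $x=y_2e^{-\xi}$ is unique. As $\Delta\downarrow0$, we have $\xi\downarrow0$ and $\Delta=\sigma(y_2)\xi+o(\xi)$. In particular $\tilde a_2<y_2$.

Choose $m_2>0$ so that $H=(y_1/\tilde a_1-1)+m_2(y_2/\tilde a_2-1)$. Take a reserve so large that obedience is irrelevant. By Lemma~\ref{lem:prices}, the optimal allocation is unique under each technology and separates the types. Its downsides are $(a_1,y_2)$ under $F$ and $(\tilde a_1,\tilde a_2)$ under $\tF$.

Now add a type $y_3>y_2$ with mass $m_3\to0$. By compactness, optimal two-pool allocations converge to the ones just found. Adding products with loss $y$ changes a pool's rent at the rate $S(a)-(b/M)f(a)(y-a)$. In the second limiting pool, this rate is positive exactly when $y/y_2$ is below
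\[
1+\frac1{\psi(y_2)}\quad\text{under }F,\qquad\qquad e^{\Delta-\xi}+\frac1{\psi(y_2e^{-\xi})}\quad\text{under }\tF.
\]
The second cutoff minus the first is $\xi[\sigma(1+\psi)-1]/\psi+o(\xi)$, with $\sigma$ and $\psi$ evaluated at $y_2$. This is negative by \eqref{eq:sigma}. Choose $y_3/y_2$ strictly between the cutoffs.

Under $F$, the rate in the second pool is positive for all three types, so all are fully recommended when $m_3$ is small. Under $\tF$, the limiting rate for type 3 in pool $i$ is $\tilde J_{\tilde\lambda}(\tilde a_i,y_3)$. It is negative for $i=2$. It is lower still for $i=1$, because $\tilde a_1<\tilde a_2$, $y_3>y_2$, and $\tilde a_2$ is best for $y_2$. So type 3 is excluded when $m_3$ is small, and the reduction backfires. \qed

\section{Proof of Proposition~\ref{prop:welfare}}\label{app:welfare}

\emph{Step 1: two reference points.} Write $\varphi(x)=xf(x)$. As $q\downarrow0$, the maximizers of $S(a)-q/a$ tend to zero and solve $a\varphi(a)=q$. Hence every sufficiently small $a'$ is the unique maximizer of $S(a)-a'\varphi(a')/a$. Fix $x_1$ in the interior of this range with $\varphi'(x_1)>0$. Let $\lambda=\varphi(x_1)$ and $p=x_1\varphi'(x_1)/3$.

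Call $y$ \emph{idle} if $a=y$ maximizes $J_\lambda(a,y)$ on $(0,y]$. The idle set is closed, and it is unbounded by \eqref{eq:record}. It omits the points just above $x_1$, where $\varphi>\lambda$. Let $y_2$ be the smallest idle point above $x_1$.

The function $J_\lambda(a,y_2)=J_\lambda(a,x_1)-\lambda(y_2-x_1)/a$ is maximized on $(0,x_1]$ at $x_1$, and has a positive derivative there. So there are $a_-\in(x_1,y_2)$ and $\zeta>0$ with
\begin{equation}\label{eq:margin}
\begin{aligned}
J_\lambda(a,y_2)&\le S(y_2)-\zeta &&\text{on }(0,a_-],\\
J_\lambda(a,x_1)&\le S(x_1)-\zeta &&\text{on }[a_-,y_2].
\end{aligned}
\end{equation}
These bounds persist, with $\zeta/2$, under small changes in the price, in $x_1$ and in the scale of costs.

For a good mass $\nu\ge0$ per unit of loss, let $N(\nu)=z_2[Q(z_2+\nu)-Q(z_2)]$. At $1/a=z_2+\nu$ we have $J_\lambda(a,y_2)=S(y_2)+y_2[N(\nu)-\lambda\nu]$, so $N(\nu)\le\lambda\nu$. All maximizers over $\nu$ below lie in a fixed bounded interval, because $N$ is bounded and the prices are close to $\lambda$. Let $K$ be a Lipschitz constant on that interval for $N'$ and, for all $\theta$ near $1$, for $\tilde N'$.

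\medskip
\emph{Step 2: prices.} Choose small positive constants $\eta$, $\omega$ and $\delta$, in that order, with $\eta\le\min\{1,p/(3K)\}$. Then let $y_3\to\infty$ along points satisfying \eqref{eq:record}. Set
\begin{gather*}
\Delta=\omega/y_3,\qquad \theta=e^\Delta,\qquad s=1/u=\eta\Delta,\qquad \lambda^\pm=\lambda\pm p\Delta,\\
\beta=\frac{(S(y_3)-\delta\Delta)^+}{y_3},\qquad \tilde\beta=\frac{S(y_3)+2\delta\Delta}{y_3},\qquad \lambda_1=\lambda^+-u\beta.
\end{gather*}
Then $u\tilde\beta\to0$ and $u(\tilde\beta-\beta)\le3\delta\Delta/(\eta\omega)$.

Choose $a_1\to x_1$ solving $\varphi(a_1)(1-sa_1)=\lambda_1$, and let $1/y_1=1/a_1-s$. Let $\tilde\lambda_1=\varphi(y_1/\theta)$. By Step 1, $a_1$ uniquely maximizes $J_{\lambda_1}(\cdot,y_1)$, and $y_1$ uniquely maximizes $\tilde J_{\tilde\lambda_1}(\cdot,y_1)$. Expanding $\varphi$ gives $\tilde\lambda_1=\lambda_1-3p\Delta+O(\eta\Delta)+o(\Delta)$. For small $\eta$ and $\delta$ and large $y_3$, it follows that
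\begin{equation}\label{eq:outbid}
\tilde\lambda_1+u\tilde\beta\le\lambda^-.
\end{equation}

\medskip
\emph{Step 3: the demand of type 2.} Let $\nu_2$ maximize
\[
N(\nu)-\max\{\lambda^+\nu,\ \beta+\lambda_1\nu\}.
\]
The two terms in braces cross at $\nu=s$. We claim that $\nu_2\le s$. Otherwise $N'(\nu_2)=\lambda+p\Delta$, and the objective at $\nu_2$ is at most $-p\Delta\nu_2$.
\begin{itemize}
\item If $N'(0)<\lambda$, then $\nu_2$ is bounded away from zero. The choice $\nu=0$ gives $-\beta=o(\Delta)$, which is better.
\item If $N'(0)=\lambda$, then $\nu_2\ge p\Delta/K\ge3s$. The choice $\nu=s$ gives at least $-p\Delta s-Ks^2/2>-2p\Delta s$, which is better.
\end{itemize}

Next let $\tilde\nu_2$ maximize $\tilde N(\nu)-\lambda^-\nu$. Since $y_2/\theta$ is not idle, $\tilde N(\nu)-\lambda\nu$ has a maximizer $\nu'>0$, and $\tilde\nu_2\ge\nu'$. The slopes of $\tilde N$ at these two points differ by $p\Delta$. Hence $\tilde\nu_2\ge p\Delta/K\ge3s$.

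\medskip
\emph{Step 4: the economy.} Give the types $y_1,y_2,y_3$ the total losses
\[
L_1=1,\qquad L_2=\frac{s}{\tilde\nu_2-\nu_2}\le\frac12,\qquad L_3=1-L_2\Bigl(1-\frac{\nu_2}{s}\Bigr)\ge\frac12.
\]
Let $V=1$ and $H=s+L_2\nu_2=L_2\tilde\nu_2$, so that $H\le3s/2$.

Under $F$, the candidate policy puts the three types in separate pools, with good masses $s$, $\nu_2$ and $0$ per unit of loss. The reserve exactly brings each pool to $U=A$. Under $\tF$, the candidate pools type 1 with the reserve, pools type 2 with all regular goods, and excludes type 3.

Apply Lemma~\ref{lem:prices} with prices $(\lambda^+,\beta)$ under $F$ and $(\lambda^-,\tilde\beta)$ under $\tF$. The pairs $(\lambda_a,\beta_a)$ are as follows.
\begin{center}
\begin{tabular}{lll}
\hline
downside & under $F$ & under $\tF$\\
\hline
$(0,a_-]$ & $(\lambda_1,\beta)$ & $(\tilde\lambda_1,\tilde\beta)$\\
$(a_-,y_2]$ & $(\lambda^+,0)$ if $1/a-z_2>s$, else $(\lambda_1,\beta)$ & $(\lambda^-,0)$\\
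$(y_2,y_3]$ & $(\delta,\beta)$ & $(\delta,\tilde\beta)$\\
\hline
\end{tabular}
\end{center}
They are admissible by \eqref{eq:outbid}. For each recommended type, let $r_i$ be the left side of \eqref{eq:dual} at its candidate pool, which is positive. Let $\tilde r_3=0$.

Type 1 satisfies \eqref{eq:dual} on the first range by Step 2, and type 2 satisfies it on the second by Step 3. Each satisfies it strictly on the other's range by \eqref{eq:margin}, and strictly on the third range by \eqref{eq:small}.

For type 3, the left side of \eqref{eq:dual} is negative on the first two ranges once $y_3$ is large. On the third range, \eqref{eq:record} bounds it by $S(y_3)-\beta y_3=r_3$ under $F$. Under $\tF$, \eqref{eq:record} applied at $a/\theta$ bounds it by $S(y_3)+\delta\Delta-\tilde\beta y_3<0$.

Both candidates make every inequality in the proof of Lemma~\ref{lem:prices} an equality, so they attain the bounds. Hence no optimal policy mixes bad types. Every optimal policy under $F$ recommends all three types in full. Every optimal policy under $\tF$ excludes type 3 and holds type 1 at downside $y_1$. In particular, the reduction backfires.

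\medskip
\emph{Step 5: welfare.} For any optimal policies,
\begin{align*}
D(x)&\ge\sum_{i=1}^3L_i\min\{1,x/y_i\},\\
\tilde D(\theta x)&\le\min\{1,\theta x/y_1\}+\min\{L_2,\ \theta x(L_2/y_2+H)\}.
\end{align*}
The second bound exceeds the terms $i=1,2$ of the first by at most $K'\Delta\min\{x,y_2\}$, where $K'$ depends only on $x_1$ and $y_2$. The term $i=3$ is at least $\min\{x,y_2\}/(2y_3)=\Delta\min\{x,y_2\}/(2\omega)$. Taking $\omega<1/(4K')$ gives
\begin{equation}\label{eq:pareto}
D(x)-\tilde D(\theta x)\ge K'\Delta\min\{x,y_2\}\qquad\text{for all }x>0.
\end{equation}

Finally, fix this test economy and pass to $G_j$. Along the subsequences of Lemma~\ref{lem:approx}, the shortfalls $D_j$ converge pointwise. On $[1,\infty)$ they are monotone and are constant beyond $y_3+1$, so the convergence is uniform. On $(0,1]$, the function $D_j(x)/x$ is nonincreasing and at most $\int M$, and this bound also converges. In the limit policy all mass lies in pools with $A>0$, by Lemma~\ref{lem:prices}, so $D(x)/x\to\int M$ as $x\downarrow0$. Hence $D_j(x)/\min\{x,1\}$ converges uniformly on $(0,\infty)$, and the same holds under $\tF$.

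By \eqref{eq:pareto}, for large $j$ every consumer is strictly worse off under $F$, whichever optimal policies are selected. The platform is strictly worse off because $\tS>S$ and optimal policies have $B>0$. \qed

\section{Details for Example~\ref{ex:exp}}\label{app:example}

\emph{Mean cost 1.} The mild pool has $a_1=1/40.001$. Use $\beta=0$ and $\lambda_a=\lambda=a_1^2e^{-a_1}/y_1\approx0.0244$. The function $J_\lambda(\cdot,y_1)$ has a single local maximum, at $a_1$, and it is global.

For the severe type we need $e^{-a}-e^{-20}<\lambda(20/a-1)$ for $a<20$. On $(0,10]$ this holds because $ae^{-a}/(20-a)$ peaks at $10-\sqrt{80}$ with value below $0.0195$. On $[10,20)$ it follows by integrating $e^{-x}<20\lambda/x^2$ from $a$ to $20$. Lemma~\ref{lem:prices} applies with $r_1=J_\lambda(a_1,y_1)$ and $r_2=e^{-20}$.

\emph{Mean cost 2.} On $(0,16]$, the function $ae^{-a/2}/(20-a)$ peaks at $\tilde a=10-\sqrt{60}$, with value $\tilde\lambda\approx0.0412$. Let
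\[
\tilde\lambda_1=y_1\tf(y_1)\approx0.0123,\qquad \tilde\beta=(\tilde\lambda-\tilde\lambda_1)/u,\qquad \tilde r_1=\tS(y_1)-\tilde\beta y_1\approx0.9876,\qquad \tilde r_2=0.
\]
\begin{itemize}
\item On $(0,0.2]$ use $(\tilde\lambda_1,\tilde\beta)$. The mild type's constraint binds only at $y_1$. The severe type's is strict because $99\tilde\lambda_1>1$.
\item On $(0.2,16]$ use $(\tilde\lambda,0)$. The severe type's constraint binds only at $\tilde a$. The mild type's is strict because $e^{-0.1}+\tilde\lambda<\tilde r_1$.
\item On $(16,20]$ use $(0,\tilde\beta)$. Both are strict, since $e^{-8}<20\tilde\beta$.
\end{itemize}
The stated policy attains the bound. It recommends a severe loss of $H/(1/\tilde a-1/20)\approx0.00254$.

With mean cost $c$, a unit of loss at downside $a$ causes an average shortfall of $(c/a)(1-e^{-a/c})$. The totals are $0.9876+0.0500$ for $c=1$ and $0.9938+0.0015$ for $c=2$.

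\end{document}
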